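# Multisummability of formal solutions of nonlinear moment integro-differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lastra, Michalik and Suwińska gave a summability criterion for linear moment integro-differential equations whose coefficients do not depend on time and whose Newton polygon has one positive slope. We extend it to nonlinear systems with time-dependent, possibly divergent, coefficients and any number of slopes. The formal solution is multisummable if and only if the inhomogeneity and finitely many traces at $z=0$ are. We also prove that their Assumption (A) always holds.

## 1. Introduction

For a positive sequence $m$, moment differentiation and integration are defined by $\partial_{m,x}1=0$ and
$$\partial_{m,x}x^{n+1}=\frac{m(n+1)}{m(n)}x^{n},\qquad \partial_{m,x}^{-1}x^n=\frac{m(n)}{m(n+1)}x^{n+1}.$$
We write $J=\partial_{m_1,t}^{-1}$ and $D=\partial_{m_2,z}$. The *trace* $\operatorname{tr}_n u$ is the coefficient of $z^n$ in $u(t,z)$.

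### 1.1. Previous results

Lastra, Michalik and Suwińska [9] consider
$$u=\hat f+\sum_{i,q}a_{iq}(z)J^iD^qu \tag{1}$$
when the Newton polygon has a single positive slope. They prove that the formal solution is summable if $\hat f$ and certain moment integrals of finitely many traces are. They obtain an equivalence under their Assumption (A), that $J$ preserves summability, and they verify this assumption for $m_1(n)=\Gamma(1+n/k)$. They leave time-dependent coefficients open.

Trace criteria of this kind go back to Balser and Loday-Richaud [2]. For ordinary derivatives and a single level, Remy proved them for linear integro-differential equations, a class of nonlinear equations, and linear systems [15–17]. A two-level criterion for the singularly perturbed equation $(t^ka(z)D^p-1)u=\hat f$ is given in [10]. For nonlinear moment equations, Remy and Suwińska [18] obtain Gevrey estimates.

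With several slopes, multisummability results exist for constant coefficients [1, 8, 12], for coefficients depending only on $t$ [19], and for perturbations of ordinary differential equations in $t$ [13]. I know of no earlier trace criterion for several slopes and coefficients depending on $z$, even for linear equations with ordinary derivatives.

### 1.2. Setting

**Sequences.** As in [9], $\mathbb M=(M_n)$ is a strongly regular sequence admitting a nonzero proximate order, with $M_0=1$. Put $\mu(x)=M_{n+1}/M_n$ for $n\le x<n+1$. Then $\mu$ is nondecreasing and, by [7], comparable to a regularly varying function of index $\omega=\omega(\mathbb M)>0$. Replacing $M_n$ by $C^nM_n$, we assume $\mu\ge1$.

We always assume $m_2(n+1)/m_2(n)\asymp\mu(n)^{s_2}$ with $s_2>0$. For $m_1$ we use one of two hypotheses.

* **(S)** $m_1(n+1)/m_1(n)=\psi(n)$, where $\psi$ is holomorphic on a half-plane $\operatorname{Re}\lambda>-\delta_0$, $\delta_0>0$, and $|\psi(\lambda)|\asymp\mu(|\lambda|)^{s_1}$ there, with $s_1\ge0$.
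* **(K)** $m_1$ is the moment sequence of a pair of kernel functions for $\mathbb M^{s_1}$-summability, with $s_1>0$. This is the setting of [9].

For $M_n=n!$, condition (S) covers $\Gamma(1+sn)$ for every $s>0$, that is, ordinary and Caputo derivatives. With $s_1=0$ it covers $[n]_q!$ for $0<q<1$, and $m_1\equiv1$, which gives singular perturbation problems. It also covers $m_1(n)=M_n=n!^a\prod_{k\le n}\log^b(e+k)$ for $a>0$.

**Asymptotics.** Let $S_\theta(\alpha,R)=\{|\arg t-\theta|<\alpha,\ 0<|t|<R\}$. A *germ at* $\theta\in\mathbb R$ is a holomorphic function on $S_\theta(\alpha,R)\times\Delta$, where $\Delta$ is a polydisc about $0$ in the remaining variables. As usual, $\alpha$, $R$ and $\Delta$ may be shrunk.

Formal series $\hat v$ are series in $t$ with coefficients holomorphic on a common polydisc. We write $\hat v^{[N]}$ for the sum of the terms of degree $<N$, and $v\sim_\sigma\hat v$ if
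$$|v-\hat v^{[N]}|\le CA^NM_N^\sigma|t|^N\qquad(N\ge0).$$
Let $\mathcal F^\sigma$ be the sheaf on $\mathbb R$ of *$\sigma$-flat* germs, those with $v\sim_\sigma0$. Note that $\mathcal F^0=0$.

**Multisummability.** We use the definition of Malgrange and Ramis [11]; see [6, §5] for general $\mathbb M$. Fix levels $\sigma_1>\dots>\sigma_r>\sigma_{r+1}=0$ and closed intervals $I_1\supset\dots\supset I_r$ with $|I_j|=\pi\omega\sigma_j$. Let $\mathcal A$ be the sheaf of germs having a $\sigma_1$-expansion. A series $\hat v$ is *multisummable* if there are sections $v^j$ of $\mathcal A/\mathcal F^{\sigma_{j+1}}$ over $I_j$ such that
$$v^1\sim_{\sigma_1}\hat v,\qquad v^j\equiv v^{j-1}\bmod\mathcal F^{\sigma_j}\ \text{ on }I_j\quad(2\le j\le r).$$
We call $v^j$ the *quasi-sums* and $v^r$ the *sum*. For $r=1$ this is $\mathbb M^{\sigma_1}$-summability in the direction of the midpoint of $I_1$.

### 1.3. Results

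Let $\Lambda$ be a finite set of integer pairs $(i,q)$ with $i\ge1$ and $q\ge0$. Let $\hat f(t,z)$ and $\hat F(t,z,(y_{iq})_\Lambda)$ be formal series with values in $\mathbb C^d$, where $y_{iq}\in\mathbb C^d$. Consider
$$u=\hat f+\hat F[u],\qquad \hat F[u]:=\hat F\big(t,z,(J^iD^qu)_{(i,q)\in\Lambda}\big). \tag{2}$$
Since $J$ raises the order in $t$, there is a unique formal solution $\hat u$.

The function
$$\mathcal N(\sigma)=\max_{(i,q)\in\Lambda\cup\{(0,0)\}}\big(s_2q-(s_1+\sigma)i\big)$$
is convex and piecewise linear. Its corners in $(0,\infty)$ are the reciprocals of the positive slopes of the Newton polygon.

Let $\sigma_1>\dots>\sigma_r>0$ be **any** list containing these corners. Then $\mathcal N(\sigma_1)=0$. Throughout $[\sigma_{j+1},\sigma_j]$ the maximum is attained by one pair $(i_j,p_j)$, and $p_1\le\dots\le p_r$. We assume:

* **(N)** $\dfrac{\partial\hat F}{\partial y_{i_jp_j}}(0,0,0)$ is invertible whenever $(i_j,p_j)\ne(0,0)$.

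**Theorem A.** *Assume (S) and (N), and let $\hat F$ be multisummable (for instance, convergent). Then $\hat u$ is multisummable if and only if $\hat f$ and the traces $\operatorname{tr}_n\hat u$, $0\le n<p_r$, are multisummable. In that case the sums satisfy $u=f+F[u]$.*

**Theorem B.** *Assume (K).*

1. *The operators $J$ and $\partial_{m_1,t}$ preserve multisummability, for every list of levels. In particular, Assumption (A) of [9] always holds.*
2. *Under (N), the equivalence in Theorem A holds for equation (1), with any number of slopes.*

The equations of [9] have a single corner $\sigma_1=1/k$, with $(i_1,p_1)=(\kappa,p_\kappa)$ in the notation of that paper. Condition (N) is then their hypothesis $a_{\kappa p_\kappa}(0)\neq0$. So the case $r=d=1$ of Theorem B gives both main theorems of [9], without Assumption (A).

**Example.** Consider
$$\partial_t^2U=a\,\partial_t\partial_z^3U+b\,\partial_z^5U+c$$
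with holomorphic Cauchy data. Here $a,b,c$ are holomorphic functions of $(t,z,U,\dots,\partial_z^4U)$, and $ab\ne0$ at the initial jet at $z=0$. The substitution $u=\partial_t^2U$ gives (2), with $\mathcal N(\sigma)=\max(0,2-\sigma,3-2\sigma)$. Hence $\hat U$ is $(\frac12,1)$-summable in a given multidirection if and only if the five series $\partial_z^n\hat U(t,0)$, $n\le4$, are.

**Method.** The proofs in [2, 9] solve a Cauchy problem in $z$ with the traces as data. With several slopes, that problem in general has no solution convergent in $z$ for arbitrary multisummable data. We instead construct the quasi-sums one level at a time, as Ramis and Sibuya [14] do for ordinary differential equations. At level $j$ we prescribe only $p_j$ traces and solve a Goursat problem modulo $\mathcal F^{\sigma_{j+1}}$. This step, Proposition 6, is the core of the paper.

## 2. Germs

Replacing $\mathbb M$ by $\mathbb M^{1/\omega}$ and rescaling all exponents, we assume from now on that $\omega=1$. Potter's bounds [3] give, for every $\delta>0$,
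$$\Big(\frac{1+x'}{1+x}\Big)^{1-\delta}\lesssim\frac{\mu(x')}{\mu(x)}\lesssim\Big(\frac{1+x'}{1+x}\Big)^{1+\delta}\qquad(0\le x\le x'). \tag{3}$$
We also have $M_n\le\mu(n)^n\le C^nM_n$ and $M_nM_l\le M_{n+l}\le C^{n+l}M_nM_l$. Put $h_\sigma(x)=\inf_nM_n^\sigma x^n$.

A series is *of class $\sigma$* if its coefficient of $t^n$ is bounded by $CA^nM_n^\sigma$ on a fixed polydisc.

For sequences of functions indexed by $L\ge1$, write $g_L\approx_\sigma g'_L$ if there are $C,c,\varepsilon>0$ such that
$$|g_L-g_L'|\le Ce^{-\varepsilon L}\quad\text{for }|t|<R_L:=c\,\mu(L)^{-\sigma},$$
on a fixed arc of directions and a fixed polydisc.

**Lemma 1.** *Let $\hat v$ be of class $\sigma>0$. Then $v\sim_\sigma\hat v$ if and only if $v\approx_\sigma\hat v^{[L]}$. For $\sigma\ge0$, a function $v$ is $\sigma$-flat if and only if $v\approx_\sigma0$. Holomorphy of $v$ is not needed.*

*Proof.* The case $\sigma=0$ is clear. For "only if", take $N=L$ and $c$ small.

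Conversely, given small $t$, choose $L$ with $R_{L+1}\le|t|<R_L$. By (3), for $N\ge1$,
$$e^{-\varepsilon L}|t|^{-N}\le C^N\mu(N)^{\sigma N}(1+L/N)^{2\sigma N}e^{-\varepsilon L}\le C_1^NM_N^\sigma .$$
Put $a_n=c^{-n}M_n^\sigma|t|^n$. After decreasing $c$ at the outset, the $n$-th term of $\hat v$ is $O(2^{-n}a_n)$. The sequence $a_n$ decreases up to $n=L+1$ and then increases, and $a_L\lesssim a_{L+1}$. Hence $|\hat v^{[L]}-\hat v^{[N]}|\lesssim a_N$. The two estimates give $v\sim_\sigma\hat v$. ∎

**Lemma 2.** *Let $\sigma\ge0$. If the $g_L$ are holomorphic and $g_{L+1}\approx_\sigma g_L$ near the direction $\theta$, then there is a germ $g$ at $\theta$ with $g\approx_\sigma g_L$. In particular, every series of class $\sigma>0$ is the $\sigma$-expansion of a germ at $\theta$.*

*Proof.* For $\sigma=0$ take the limit. For $\sigma>0$, let $\chi$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. Put
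$$\tilde g=g_1+\sum_{L\ge2}\chi(|t|/R_L)(g_L-g_{L-1}).$$
For $|t|<R_L/2$, the cutoffs with index at most $L$ equal $1$. Since $1/R_L$ grows polynomially, $\tilde g\approx_\sigma g_L$ and $\bar\partial_t\tilde g\approx_\sigma0$. By Lemma 1, $|\bar\partial_t\tilde g|\le Ch_\sigma(A|t|)$.

Thilliez [20, Theorem 2.3.1] constructs a holomorphic $G$ on a narrow sector with
$$c_1h_\sigma(c_2|t|)\le|G(t)|\le h_\sigma(c_3|t|).$$
After rotating and dilating $G$, the quotient $\bar\partial_t\tilde g/G$ is bounded on a small sector about $\theta$. Its Cauchy transform $k$ over that sector is bounded and holomorphic in the other variables. Then $g=\tilde g-Gk$ is holomorphic and $g\approx_\sigma g_L$.

For the last assertion, take $g_L=\hat v^{[L]}$ and use Lemma 1. ∎

The next statement is the relative Watson lemma of [11] and [6, Theorem 5.2]. We include a proof valid for all our levels.

**Lemma 3.** *Let $\sigma>\sigma'\ge0$, and let $I$ be a closed interval of length $\pi\sigma$. Every section of $\mathcal F^\sigma/\mathcal F^{\sigma'}$ over $I$ vanishes. Consequently, for each $j$, a series has at most one chain of quasi-sums $v^1,\dots,v^j$.*

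*Proof.* Patch local representatives by a partition of unity in $\arg t$. This gives a smooth $\sigma$-flat function $g$, on a sector slightly wider than $I$, such that $\bar\partial g$ is $\sigma'$-flat. It suffices to show that $g$ is $\sigma'$-flat.

Every direction of $I$ is interior to a closed subsector of opening $\pi/k$, for some $k<1/\sigma$. Rotate this subsector and use the variable $x=t^{-k}$. Then $g$ is defined on a right half-plane and decays faster than every exponential.

We have $|\bar\partial g|\le Ce^{-\varepsilon L}$ for $|x|\ge r_L:=C_0\mu(L)^{k\sigma'}$. Since $k\sigma'<1$, (3) gives $r_{nL}\lesssim nr_L$. Therefore
$$|\bar\partial g(x)|\le Ce^{-2\lambda_L|x|}\quad(|x|\ge r_L),\qquad \lambda_L:=\varepsilon'L/r_L,$$
for some $\varepsilon'>0$, and $\lambda_L$ is bounded below.

Apply the Cauchy–Pompeiu formula to $ge^{\lambda_Lx}$ on $\operatorname{Re}x>r_L$. At points with $\operatorname{Re}x\ge2r_L$, the boundary integral is $O(e^{\lambda_Lr_L})$ and the area integral is $O(1)$. So $|g|\le Ce^{-\varepsilon'L}$ there, and Lemma 1 applies. ∎

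**The action of $J$ on germs.** Assume (S) until Section 6, and put $\vartheta=t\partial_t$. Let $\varphi$ be holomorphic and of polynomial growth on $\operatorname{Re}\lambda>-\delta_0$, where we may take $\delta_0<1$. For a large integer $p$, Laplace inversion gives
$$\varphi(\lambda)=(2+\lambda)^p\int_0^\infty e^{-\lambda\tau}k(\tau)\,d\tau,\qquad k\in L^1 .$$
Define
$$\varphi(\vartheta)v=(2+\vartheta)^p\int_0^\infty v(te^{-\tau})k(\tau)\,d\tau .$$
This operator acts on holomorphic functions on a sector that are bounded on each smaller sector. It commutes with restriction, is multiplicative in $\varphi$, and sends $t^\lambda$ to $\varphi(\lambda)t^\lambda$ for $\operatorname{Re}\lambda\ge0$. By Cauchy's estimates, for $\alpha'<\alpha$,
$$|v|\le K|t|^N\text{ on }S_\theta(\alpha,R)\ \Longrightarrow\ |\varphi(\vartheta)v|\le C2^NK|t|^N\text{ on }S_\theta(\alpha',R/2), \tag{4}$$
with $C$ independent of $v,N,R$. We set
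$$Jv=t\,\psi(\vartheta)^{-1}v,\qquad J^{-1}v=\psi(\vartheta)(v/t),\qquad \partial_{m_1,t}v=J^{-1}(v-v|_{t=0}).$$

**Lemma 4.**

1. *The operators $J$ and $D^{\pm1}$ preserve $\approx_\sigma$. So does $J^{-a}$, for $a>0$, on sequences that are uniformly $O(|t|^{2a})$.*
2. *The operators $J,\partial_{m_1,t},D^{\pm1}$ commute with $\sigma$-expansions, and $J$ is a bijection of $\mathcal F^\sigma$.*
3. *If $F\sim_\sigma\hat F$ and $U\sim_\sigma\hat U$, then $F[U]\sim_\sigma\hat F[\hat U]$. For $\sigma'\le\sigma$, the class of $F[U]$ modulo $\mathcal F^{\sigma'}$ depends only on the classes of $F$ and $U$.*

*In particular, the operations in 2 and 3 preserve multisummability.*

*Proof.* The operators $D^{\pm1}$ are shifts with polynomially bounded weights, so they are bounded after halving the $z$-disc. The rest of 1 and 2 follows from (4). For $J^{-a}$, use $\min(e^{-\varepsilon L},|t|^{2a})\le e^{-\varepsilon L/2}|t|^a$.

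For 3, put $g_L=\hat F^{[L]}[\hat U^{[L]}]$. For small $c$, these functions are holomorphic and uniformly bounded on the full discs $|t|<R_L$. Their first $L$ Taylor coefficients are those of $\hat F[\hat U]$. By Cauchy's estimates, $\hat F[\hat U]$ is of class $\sigma$ and $g_L\approx_\sigma(\hat F[\hat U])^{[L]}$.

Since $F$ is Lipschitz in $y$, part 1 gives $F[U]\approx_\sigma g_L$, and Lemma 1 applies. The Lipschitz property also gives the statement about classes. ∎

## 3. The formal estimate

For real $p,X\ge0$, put
$$B(p,X)=\max_{0\le\tau\le1}\tau^pe^{-X\tau}\qquad(0^0=1).$$
As a function of $X$, $B$ is nonincreasing and $e^XB$ is nondecreasing. Moreover,
$$e^{-X}\le B(p,X)\le1,\qquad B(p+p',X+X')\le B(p,X)B(p',X'), \tag{5}$$
$$\frac{B(p+1,X)}{B(p,X)}\asymp\frac{1+p}{1+p+X}. \tag{6}$$
To see (6) for $X>0$, note that the maximum is attained at $\tau_p=\min(1,p/X)$. Evaluating at $\tau_{p+1}\in[\tau_p,\tau_p+1/X]$ shows that the ratio lies between $\tau_{p+1}/e$ and $\tau_{p+1}$.

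**Lemma 5.** *If $\hat f$ and $\hat F$ are of class $\sigma_1$, then so is $\hat u$.*

*Proof.* Put $s=s_1+\sigma_1$. Give $t^lz^n$ the weight $R^l\rho^nM_l^{-\sigma_1}B(l,n)^{2s}$. By (5), the weighted $\ell^1$ space is a Banach algebra. By (3) and (6),
$$\|J^iD^q\|\lesssim R^i\rho^{-q}\sup_{l,n}\frac{\mu(n)^{s_2q}}{\mu(l)^{si}}\Big(\frac{1+l}{1+l+n}\Big)^{2si}\lesssim R^i\rho^{-q}\sup_{l,n}\frac{\mu(n)^{s_2q}}{\mu(l+n)^{si}} .$$
The last supremum is finite because $\mathcal N(\sigma_1)=0$.

Fix a small $\rho$. For all small $R$, the coefficient of $y^\gamma$ in $\hat f+\hat F$ has norm at most $K^{1+|\gamma|}$, with $K$ independent of $R$. So $u\mapsto\hat f+\hat F[u]$ is a contraction of the ball of radius $2K$ when $R$ is small enough. Its fixed point is $\hat u$, which is of class $\sigma_1$ because $B(l,n)\ge e^{-n}$. ∎

## 4. A Goursat problem between two levels

**Proposition 6.** *Let $\sigma>\sigma'\ge0$. Let $\mathcal G\subset\mathbb Z^2$ be a finite set containing $(0,0)$ such that*
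$$s_2b\le(s_1+\sigma)a\quad\text{and}\quad s_2b\le(s_1+\sigma')a\qquad\text{for all }(a,b)\in\mathcal G. \tag{7}$$
*Let $\Phi(t,z,(y_{ab})_{\mathcal G})$ be a germ at $\theta$ with $\Phi(t,z,y)=\Phi(0,z,y)+O(t)$ uniformly, and suppose that*
$$\frac{\partial\Phi}{\partial y_{00}}(0,0,0)=0,\qquad \Phi(t,z,0)\in\mathcal F^\sigma .$$
*Write $Tw=(J^aD^bw)_{(a,b)\in\mathcal G}$. Then the congruence*
$$w\equiv\Phi(t,z,Tw)\bmod\mathcal F^{\sigma'}$$
*has a solution $w\in\mathcal F^\sigma$, and it is unique modulo $\mathcal F^{\sigma'}$.*

A rotation of $t$ only multiplies $J^a$ by a constant. We therefore take $\theta=0$ and write $S=S_0$. Let $\Phi$ be bounded, and satisfy its estimates, on $S(4\alpha,R_0)$ times a polydisc of radius $\rho_0$, where $R_0,\rho_0\le1$.

### 4.1. The spaces

Put $\kappa=(s_1+\sigma')/(s_1+\sigma)<1$, and choose $\delta>0$ with $\kappa(1+\delta)\le1-2\delta$. Set
$$\beta=\frac{(1+\delta)s_1s_2}{s_1+\sigma},\qquad\beta'=\frac{(1+\delta)\sigma s_2}{s_1+\sigma},$$
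and fix $\epsilon\in(0,1]$ with $\epsilon\beta\le\alpha$.

The free parameters are $A\ge1$, $\rho\le\rho_0/2$ and $R\le R_*:=R_0e^{-4\alpha}$. In §§4.1–4.2, implied constants do not depend on them.

For $\lambda\in\mathbb H=\{\operatorname{Re}\lambda\ge0\}$ and integers $N,n\ge0$, define
$$W_{N,n}(\lambda)=\frac{\rho^nR^{\operatorname{Re}\lambda}e^{2\alpha|\lambda|}}{A^NM_N^\sigma}\,B\big(n,\epsilon(N+|\lambda|)\big)^{\beta}\,B(n,N)^{\beta'}\,B(\operatorname{Re}\lambda,n)^{2s_1}.$$
For a function $g$ on $S(\alpha,R)$, put
$$\|g\|_{N,n}=\inf\Big\{\int_{\mathbb H}W_{N,n}\,d|\nu|\ :\ g(t)=\int_{\mathbb H}t^{N+\lambda}\,d\nu(\lambda)\Big\},$$
where $\nu$ ranges over locally finite complex measures. For $v=\sum v_n(t)z^n$, put
$$\|v\|_N=\sum_n\|v_n\|_{N,n},\qquad\|v\|=\sum_N\|v\|_N .$$
For vectors we take the maximum over the components. Let $\mathcal X(\rho,R)=\{v:\|v\|<\infty\}$.

By (5),
$$|v(t,z)|\le\|v\|_N\,(Ae^{\alpha+\beta'})^NM_N^\sigma|t|^N\qquad\big(t\in S(\alpha,R),\ |z|\le e^{-2s_1}\rho\big). \tag{8}$$
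Each $\|\cdot\|_{N,n}$ is a quotient norm of a weighted space of measures, and it controls the supremum norm. Hence $\mathcal X(\rho,R)$ is a Banach space of $\sigma$-flat functions. Decreasing $\rho$ or $R$ does not increase the norms.

The function $\xi\mapsto e^{2\alpha\xi}B(n,\epsilon(N+\xi))^\beta$ is increasing. Together with (5), this gives
$$W_{N,n+n'}(\lambda+\lambda')\le W_{N,n}(\lambda)W_{0,n'}(\lambda').$$
Convolving measures, we obtain
$$\|gv\|\le\|g\|_0\|v\|\le\|g\|\,\|v\|. \tag{9}$$

Let $\Pi_L$ be truncation to degree at most $L$ in $z$. Clearly
$$\|v-\Pi_Lv\|_{\mathcal X(\rho/2,R)}\le2^{-L}\|v\|_{\mathcal X(\rho,R)}. \tag{10}$$

**Lemma 7.** *Let $v$ be holomorphic on $S(4\alpha,R_0)\times\{|z|<\rho_0\}$, with $|v|\le K|t|^{N+l+1/2}$ for some real $l\ge0$. Then*
$$\|v\|_N\lesssim K(e^{2\alpha}R)^lA^{-N}M_N^{-\sigma},$$
*uniformly in $N$ and $l$.*

*Proof.* Put $g=t^{-N-l}v_n$, so that $|g|\le K\rho_0^{-n}|t|^{1/2}$. Apply Cauchy's formula to $g(e^x)$ on the half-strip
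$$\operatorname{Re}\xi<\log R_0-\alpha,\qquad|\operatorname{Im}\xi|<3\alpha .$$
On a side with outward unit normal $\mathbf n$, write
$$\frac1{\xi-x}=\int_0^{\bar{\mathbf n}\infty}e^{\lambda(x-\xi)}\,d\lambda .$$
On each of the three sides, $|e^{-\lambda\xi}|=R_*^{-\operatorname{Re}\lambda}e^{-3\alpha|\lambda|}$. Also $\int|g(e^\xi)|\,|d\xi|\lesssim K\rho_0^{-n}$.

By Fubini's theorem, $g=\int t^\lambda d\nu$. The measure $\nu$ is carried by the rays $\mathbb R_+$ and $\pm i\mathbb R_+$, and its density is $O(K\rho_0^{-n}R_*^{-\operatorname{Re}\lambda}e^{-3\alpha|\lambda|})$. Translate $\nu$ by $l$, use $B\le1$, and sum over $n$. ∎

Taking $l=\frac12$, we obtain the following for $A$ large, depending on $v$:
$$v\text{ is }\sigma\text{-flat on }S(4\alpha,R_0)\times\{|z|<\rho_0\}\ \Longrightarrow\ \|v\|=O(R^{1/2}). \tag{11}$$

### 4.2. The operator estimate

**Lemma 8.** *Fix $A$ and $\eta>0$. For every sufficiently small $\rho$ there is $c>0$ with the following property. Whenever $R\le c\,\mu(L)^{-\sigma'}$, all the operators $J^aD^b\Pi_L$ with $(a,b)\in\mathcal G\setminus\{(0,0)\}$ have norm at most $\eta$ on $\mathcal X(\rho,R)$.*

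*Proof.* Put
$$X=N+|\lambda|,\quad P=1+\frac X{n+1},\quad Q=1+\frac N{n+1},\quad Z=\mu(n)^{s_1+\sigma}(P^{s_1}Q^\sigma)^{1+\delta}\ge1 .$$
By (3) and the choice of $\delta$,
$$\mu(N)^\sigma\mu(X)^{s_1}\lesssim Z,\qquad Z^\kappa\lesssim\mu(n)^{\sigma'}\mu(X+n)^{s_1}Q^{\sigma(1-2\delta)}. \tag{12}$$
Bounded shifts of $N,n,\lambda$ change these quantities by bounded factors. A bounded shift of the second argument of $B$ also changes $B$ by a bounded factor. Hence (6) and (3) give
$$\frac{W_{N,n+1}}{W_{N,n}}\asymp\rho P^{-\beta}Q^{-\beta'},\qquad\frac{W_{N+1,n}}{W_{N,n}}\asymp\frac1{A\mu(N)^\sigma},\qquad\frac{W_{N,n}(\lambda+1)}{W_{N,n}(\lambda)}\lesssim R\Big(\frac{\mu(X)}{\mu(X+n)}\Big)^{s_1}. \tag{13}$$
The last estimate uses $\operatorname{Re}\lambda\le X$.

Let $N+a\ge0$. The operator $J^aD^b$ kills $t^{N+\lambda}z^n$ if $n<b$. Otherwise it sends this monomial to $\varphi\,t^{N+\lambda+a}z^{n-b}$, where $|\varphi|\lesssim\mu(X)^{-s_1a}\mu(n)^{s_2b}$. By the first estimate in (13),
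$$|\varphi|\,W_{N,n-b}(\lambda)\lesssim\rho^{-b}Z^{s_2b/(s_1+\sigma)}\mu(X)^{-s_1a}\,W_{N,n}(\lambda). \tag{14}$$
The operator may be applied under the integrals representing $v_n$, since they converge uniformly on smaller sectors. It remains to absorb the factor $t^a$, either into $N$ or into $\lambda$.

*Case $a\le0$.* By (7), $b\le-1$ and $s_2b/(s_1+\sigma)\le a$. Absorb $t^a$ into $N$. Then (12)–(14) give
$$\|J^aD^b(v_nz^n)\|_{N+a}\lesssim\rho A^{|a|}\|v_n\|_{N,n}\qquad(N\ge|a|).$$
Summing over $N$ and $n$, the operator norm is $O(\rho A^{|a|})$. This is at most $\eta$ for small $\rho$. Fix such a $\rho$.

*Case $a>0$.* Now $s_2b/(s_1+\sigma)\le\kappa a$. Absorbing $t^a$ into $\lambda$ gives
$$\|J^aD^b(v_nz^n)\|_{N}\lesssim\rho^{-b}\big(R\mu(n)^{\sigma'}Q^\sigma\big)^a\|v_n\|_{N,n}. \tag{15}$$
If $N\ge n$, then $\mu(X+n)\asymp\mu(X)$ and $\mu(N)\gtrsim\mu(n)Q^{1-\delta}$. Absorbing $t^a$ into $N$, and using $\mu(n)^{\sigma'-\sigma}\le1$, then gives
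$$\|J^aD^b(v_nz^n)\|_{N+a}\lesssim\rho^{-b}Q^{-\sigma\delta a}\|v_n\|_{N,n}. \tag{16}$$

Let $Q_0\ge2a$. Estimate $\|J^aD^b(v_nz^n)\|_{N'}$ by (15) if $N'\le Q_0(n+1)$. Otherwise use (16) with $N=N'-a\ge Q_0(n+1)/2$. Summing over all $N'$ and over $n\le L$ gives
$$\|J^aD^b\Pi_L\|\lesssim\rho^{-b}\Big[\big(R\mu(L)^{\sigma'}Q_0^\sigma\big)^a+Q_0^{-\sigma\delta a}\Big].$$
Choose $Q_0$ large, and then $c$ small. ∎

### 4.3. Proof of Proposition 6

**Truncated problems.** Expand $\Phi=\sum_\gamma\Phi_\gamma(t,z)y^\gamma$. Represent $\Phi_\gamma(0,z)$ by point masses at $\lambda=0$, and apply Lemma 7 with $N=0$, $l=\frac12$ to $\Phi_\gamma(t,z)-\Phi_\gamma(0,z)$. This gives $\|\Phi_\gamma\|_0\le C^{1+|\gamma|}$. It also shows that the coefficients of the terms linear in $y_{00}$ have $\|\cdot\|_0$-norm $O(\rho+R^{1/2})$.

By (9), there is $K\ge1$, independent of $A,\rho,R$ and of small $\eta$, such that
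$$\|\Phi(Y)-\Phi(Y')\|\le K(\rho+R^{1/2}+\eta)\|Y_{00}-Y'_{00}\|+K\!\!\sum_{(a,b)\ne(0,0)}\!\!\|Y_{ab}-Y'_{ab}\| \tag{17}$$
whenever all components of $Y$ and $Y'$ have norm at most $\eta$.

Choose, in this order, $\eta$ small, $A$ large, $\rho$ small and $c$ small. Put $R_L=c\mu(L)^{-\sigma'}$. By (11) we can ensure $\|\Phi(t,z,0)\|\le\eta/2$. By (17) and Lemma 8, the map
$$\Psi_L(w)=\Phi(t,z,T\Pi_Lw)$$
is then a $\frac12$-contraction of the closed $\eta$-ball, for every $L$, in both $\mathcal X(\rho,R_L)$ and $\mathcal X(\rho/2,R_L)$. Let $w^L$ be its fixed point, which is the same in the two spaces.

**Existence.** We have $w^L=\Psi_{L+1}(\Pi_Lw^L)$. So in $\mathcal X(\rho/2,R_{L+1})$, by (10),
$$\|w^{L+1}-w^L\|\le\tfrac12\|w^{L+1}-\Pi_Lw^L\|\le\tfrac12\|w^{L+1}-w^L\|+2^{-L}\eta .$$
By (8), $w^{L+1}\approx_{\sigma'}w^L$. Lemma 2 provides a germ $w$ with
$$w\approx_{\sigma'}w^L\approx_{\sigma'}\Pi_Lw^L .$$

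By (8), the functions $w^L$ and $\Pi_Lw^L$ are $\sigma$-flat with uniform constants. Hence $w\approx_\sigma w^L\approx_\sigma0$, so $w\in\mathcal F^\sigma$. Lemma 4(1) now gives $Tw\approx_{\sigma'}T\Pi_Lw^L$. Therefore
$$w-\Phi(t,z,Tw)\approx_{\sigma'}w^L-\Psi_L(w^L)=0,$$
and the left side is $\sigma'$-flat by Lemma 1.

**Uniqueness.** Let $w,w'$ be two solutions, with residuals $e,e'\in\mathcal F^{\sigma'}$. Choose $\alpha,R_0,\rho_0$ and $A$ so that (11) also applies to all components of $Tw$ and $Tw'$. For small $c$, these components have norm at most $\eta$.

We may also assume that, on the same domain,
$$|e|\le CA_1^{N+L}M_N^\sigma\mu(L)^{\sigma'L}|t|^{N+L+1}\qquad\text{for all }N,L,$$
and likewise for $e'$. If $A\ge2A_1$ and $c$ is small, Lemma 7 gives $\|e\|=O(2^{-L})$ in $\mathcal X(\rho,R_L)$.

Since $J^aD^b\Pi_Lw=\Pi_{L-b}J^aD^bw$, estimates (10) and (17) yield
$$\|w-\Psi_L(w)\|=O(2^{-L})\quad\text{in }\mathcal X(\rho/2,R_L).$$
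By the contraction property, $\|w-w^L\|=O(2^{-L})$ in that space. The same holds for $w'$. So $w\approx_{\sigma'}w'$, that is, $w-w'\in\mathcal F^{\sigma'}$. ∎

## 5. Proof of Theorem A

If $\hat u$ is multisummable, then so are its traces, by Cauchy's estimates. So is $\hat f=\hat u-\hat F[\hat u]$, by Lemma 4.

Conversely, absorb $\hat f$ into $\hat F$. Let $F^j$ be the quasi-sums of $\hat F$, and let $\phi_n^j$ be those of $\operatorname{tr}_n\hat u$ for $n<p_r$. We construct by induction quasi-sums $u^j$ of $\hat u$ satisfying
$$u^j\equiv F^j[u^j]\bmod\mathcal F^{\sigma_{j+1}}\quad\text{on }I_j .$$
The case $j=r$ is the theorem.

Fix $j$ and $\theta\in I_j$. Write $\sigma=\sigma_j$ and $\sigma'=\sigma_{j+1}$, and choose germs $F,\phi_n$ at $\theta$ representing $F^j,\phi_n^j$.

**A first approximation.** If $j=1$, Lemmas 5 and 2 give a germ $U\sim_{\sigma_1}\hat u$. If $j>1$, let $U$ represent $u^{j-1}$. In both cases,
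$$U-F[U]\in\mathcal F^\sigma,\qquad\operatorname{tr}_nU-\phi_n\in\mathcal F^\sigma\quad(n<p_j).$$
For $j=1$ this follows from Lemma 4. For $j>1$, the first relation follows from the induction hypothesis. The second follows from Lemma 3, because $\operatorname{tr}_nu^1,\dots,\operatorname{tr}_nu^{j-1}$ is a chain of quasi-sums of $\operatorname{tr}_n\hat u$.

Adding a $\sigma$-flat polynomial in $z$ to $U$, we may assume that $\operatorname{tr}_nU=\phi_n$ for $n<p_j$.

**Claim.** *There is a germ $V\equiv U\bmod\mathcal F^\sigma$ such that*
$$V\equiv F[V],\qquad\operatorname{tr}_nV\equiv\phi_n\ \ (n<p_j)\qquad\bmod\mathcal F^{\sigma'},$$
*and $V$ is unique modulo $\mathcal F^{\sigma'}$.*

After changing $V$ by an element of $\mathcal F^{\sigma'}$, we may require equality of these traces. Then, by Lemma 4,
$$V=U+J^{-i_j}D^{-p_j}w$$
for a unique $w\in\mathcal F^\sigma$. Two such germs $V$ are congruent modulo $\mathcal F^{\sigma'}$ exactly when the corresponding germs $w$ are. Moreover,
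$$J^iD^q(V-U)=J^{i-i_j}D^{q-p_j}w .$$
The set $\mathcal G=(\Lambda\cup\{(0,0)\})-(i_j,p_j)$ satisfies (7), because $(i_j,p_j)$ attains both $\mathcal N(\sigma)$ and $\mathcal N(\sigma')$.

Put
$$\mathcal E(t,z,y)=F\big(t,z,(J^iD^qU+y_{iq})_\Lambda\big)-U-y_{00},\qquad \mathsf C=\frac{\partial\mathcal E}{\partial y_{i_jp_j}}(0,0,0).$$
If $(i_j,p_j)=(0,0)$, then $\mathsf C=-\mathrm{Id}$. Otherwise $\mathsf C$ is invertible by (N), since $J^iD^qU=O(t)$ for $(i,q)\in\Lambda$.

Define $\Phi=y_{i_jp_j}-\mathsf C^{-1}\mathcal E$, and reindex its variables by $\mathcal G$. Then $\Phi$ satisfies the hypotheses of Proposition 6. The congruence $V\equiv F[V]$ is equivalent to $w\equiv\Phi(t,z,Tw)$. This proves the claim.

**Gluing.** The conditions in the claim do not depend on the chosen representatives, and a germ satisfying them at $\theta$ satisfies them at nearby points of $I_j$. By uniqueness, the classes of the germs $V$ form a section $u^j$ of $\mathcal A/\mathcal F^{\sigma_{j+1}}$ over $I_j$. This completes the induction. ∎

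The proof shows slightly more: the first $j$ quasi-sums of $\hat u$ exist as soon as those of $\hat f$, of $\hat F$ and of the first $p_j$ traces do.

## 6. Proof of Theorem B

We conjugate $m_1$ to a sequence satisfying (S). The next lemma is in the spirit of the "sequences preserving summability" of Ichinobe and Michalik [5]. Throughout this section, $\lambda=x+iy$ and $s=s_1$.

**Lemma 9.** *Let $g$ be holomorphic near $\{x\ge1\}$, and suppose that for every $\varepsilon>0$,*
$$|g(\lambda)|\le C_\varepsilon^{\,x}e^{\varepsilon|y|}\qquad(x\ge1).$$
*Then any diagonal operator $\mathcal H$ with $\mathcal Ht^n=g(n)t^n$ for $n\ge2$ preserves multisummability.*

*Proof.* The series $k(\tau)=\sum_{n\ge2}g(n)\tau^n$ converges on a disc $|\tau|<c_0$. For small negative $\tau$, the residue theorem gives Lindelöf's formula
$$k(\tau)=-\frac1{2i}\int_{3/2-i\infty}^{3/2+i\infty}\frac{g(\lambda)(-\tau)^\lambda}{\sin\pi\lambda}\,d\lambda .$$
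So $k$ extends to $\mathbb C\setminus[c_0,\infty)$, and it is $O(|\tau|^{3/2})$ on each sector $|\arg(-\tau)|\le\pi-\varepsilon$.

For a germ $v=O(t^2)$, put
$$\mathcal Hv(t)=\frac1{2\pi i}\int_{\partial S_0(\varepsilon,2/c_0)}k(1/\tau)\,v(t\tau)\,\frac{d\tau}\tau .$$
The integral converges and does not depend on the small number $\varepsilon$. For $v=t^n$ with $n\ge2$, deforming the contour to the circle $|\tau|=2/c_0$ gives $g(n)t^n$. If $|v|\le K|t|^N$ with $N\ge2$, then $|\mathcal Hv|\le CK(2/c_0)^N|t|^N$ on a fixed smaller sector.

Extend $\mathcal H$ linearly to the terms of degree $0$ and $1$. It becomes an endomorphism of the sheaf $\mathcal A$ that acts as prescribed on expansions and preserves every $\mathcal F^{\sigma_j}$. It therefore maps quasi-sums to quasi-sums. ∎

Say that a holomorphic function $g$ has *type $\pm$* if, for every $\varepsilon>0$,
$$|g(\lambda)|\le C_\varepsilon^{\,x}e^{\varepsilon|y|}\big(M_{\lfloor x\rfloor}^se^{-\pi s|y|/2}\big)^{\pm1}\qquad(x\ge1).$$
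The product of functions of opposite types satisfies the hypothesis of Lemma 9.

**Step 1: $m_1^{\pm1}$ is interpolated by a function of type $\pm$.** First let $s<2$. We use the following properties from the definition of kernel functions $e,E$ in [9].

* The function $e$ is holomorphic for $|\arg\tau|<\pi s/2$ and satisfies $|e(\tau)|\le Ch_s(c/|\tau|)$ on closed subsectors. Also $m_1(n)=\int_0^\infty\tau^{n-1}e(\tau)\,d\tau$.
* The function $E(\tau)=\sum\tau^n/m_1(n)$ is entire and satisfies $|E(\tau)|\le C/h_s(c/|\tau|)$. It is bounded for $\pi s/2+\varepsilon\le|\arg\tau|\le\pi$.

Put $g_+(\lambda)=\int_0^\infty\tau^{\lambda-1}e(\tau)\,d\tau$. Rotate the ray to $\arg\tau=\operatorname{sgn}(y)(\pi s/2-\varepsilon)$. For $|\tau|\ge1$, use $h_s(c/|\tau|)\le M_N^s(c/|\tau|)^N$ with $N=\lfloor x\rfloor+2$. This shows that $g_+$ has type $+$.

Put
$$g_-(\lambda)=\frac1{2\pi i}\int E(\tau)\tau^{-\lambda-1}\,d\tau .$$
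With $\phi=\pi s/2+\varepsilon<\pi$, the contour comes from infinity along $\arg\tau=-\phi$, follows the circle $|\tau|=\tau_0$ counterclockwise, and leaves along $\arg\tau=\phi$. By Cauchy's theorem, $g_-$ is independent of $\tau_0$ and $\varepsilon$, and $g_-(n)=1/m_1(n)$ for $n\ge1$.

Take $\tau_0=c\mu(x)^s$. Since $h_s(\mu(n)^{-s})=(M_n/\mu(n)^n)^s\ge C^{-n}$, we have $|E|\le C_\varepsilon^x$ on the contour. Also $\tau_0^{-x}\le C^xM_{\lfloor x\rfloor}^{-s}$. So $g_-$ has type $-$.

For $s\ge2$, kernels are defined by ramification (see [4]). This means that $m_1(n)=m'(pn)$ for a kernel sequence $m'$ of order $s/p<2$. In that case use $g_\pm(p\lambda)$, where $g_\pm$ are the functions attached to $m'$.

**Step 2: a comparison sequence.** Karamata's representation [3] gives
$$\log\mu(e^\xi)=\xi+\int_0^\xi\zeta(v)\,dv+O(1)\qquad(\xi\ge0),$$
where $\zeta$ is bounded and tends to $0$. Put $\zeta=0$ on the negative axis, and let $b$ be the convolution of $\xi\mapsto\int_0^\xi\zeta$ with $\pi^{-1/2}e^{-\xi^2}$.

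The function $b$ is entire. On $\mathbb R$ it is real and differs from $\int_0^\xi\zeta$ by $O(1)$. On the strip $|\operatorname{Im}\xi|\le\pi/2$, its derivative is bounded and tends to $0$ as $\operatorname{Re}\xi\to\infty$.

For $x>-1$, define
$$\ell(\lambda)=\log(2+\lambda)+b(\log(2+\lambda)),\qquad\tilde m(\lambda)=\exp\Big(s\int_0^\lambda\ell\Big).$$
Then $\operatorname{Re}\ell(\lambda)=\log\mu(|\lambda|)+O(1)$. So $\tilde m$ satisfies (S), with $\psi(\lambda)=\tilde m(\lambda+1)/\tilde m(\lambda)$.

For $x\ge1$,
$$\log|\tilde m(x+iy)|=s\log M_{\lfloor x\rfloor}+O(x)-s\int_0^y\operatorname{Im}\ell(x+iv)\,dv .$$
The integrand is bounded, and it is within $\varepsilon$ of $\operatorname{sgn}(v)\pi/2$ when $|v|\ge K_\varepsilon x$. Hence $\tilde m^{\pm1}$ has type $\pm$.

**Step 3: conjugation.** Define $\mathcal Ht^n=\frac{m_1(n)}{\tilde m(n)}t^n$. By Steps 1 and 2 and Lemma 9, both $\mathcal H$ and $\mathcal H^{-1}$ preserve multisummability. On monomials one checks that
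$$\mathcal H\,\partial_{m_1,t}^{\pm1}=\partial_{\tilde m,t}^{\pm1}\,\mathcal H .$$
Together with Lemma 4, this proves part 1. Assumption (A) also asks that $\partial_{m_1,t}$ of the sum of $J\hat v$ be the sum of $\hat v$. This is immediate, because [9] defines the former as the sum of $\partial_{m_1,t}J\hat v=\hat v$.

Finally, $\mathcal H$ commutes with $D$, with multiplication by functions of $z$, and with traces. So $\mathcal H\hat u$ solves (1) with $\tilde m$ and $\mathcal H\hat f$ in place of $m_1$ and $\hat f$. Part 2 follows from Theorem A. ∎

## 7. On the hypotheses

In both examples below, $M_n=m_2(n)=n!$.

**Condition (N) cannot be dropped.** This example is from [2]. Take $m_1(n)=n!$ and
$$u=(1-z)^{-1}+z^2JD^2u .$$
The traces $\operatorname{tr}_n\hat u=e^{n(n-1)t}$ all converge. A $1$-sum of $\hat u$ would equal $\sum e^{n(n-1)t}z^n$ on a sector of opening greater than $\pi$. But this series diverges for $\operatorname{Re}t>0$ and $z\neq0$.

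**Growth conditions on $m_1$ cannot replace (S) or (K).** Let $m_1(n)=(2+(-1)^n)n!$, so that $m_1(n+1)/m_1(n)\asymp n+1$. Let $f(z)$ be the even holomorphic germ with $f^{(2n)}(0)=(-1)^nn!\,m_1(n)/m_1(0)$, and consider $u=f+JD^2u$.

The first two traces are $\sum(-1)^nn!\,t^n$ and $0$, and both are $1$-summable in direction $0$. However, the Borel transform of $\partial_z^2\hat u(t,0)$ is
$$\frac13\sum_{n\ge0}(n+1)^2\big(4-5(-1)^n\big)\xi^n,$$
which has a pole at $\xi=1$. So $\hat u$ is not $1$-summable in direction $0$.

We do not treat Newton polygons that depend on the orders of vanishing of the coefficients at $t=0$. We also leave open whether Theorem A holds under (K) alone.
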